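\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\opt}{\mathsf{opt}}
\newcommand{\eps}{\varepsilon}

\title{Two-Edge Connectivity via Tails and Pockets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The 2-edge-connected spanning subgraph (2-ECSS) problem asks for a smallest set of edges that keeps a given graph connected after any one of them fails. Garg, Hommelsheim, and Lindermayr showed that it has a polynomial-time $(\frac54+\eps)$-approximation for every $\eps>0$. We give a short proof of their theorem. Beyond textbook facts, it uses only the approximation scheme for triangle-free 2-matching.

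The proof differs from earlier ones in two ways. First, we work with a 2-matching instead of a 2-edge cover. Its components are paths and cycles, so bridge covering reduces to one lemma about a single path. Second, we glue all short cycles by one argument: if a cycle cannot be attached cheaply, then it forms a contractible set together with some of the vertices that it cuts off. This replaces both the elimination of 3-vertex cuts and the case analysis of the gluing step.
\end{abstract}

\section{Introduction}

In the 2-edge-connected spanning subgraph (2-ECSS) problem, the input is a graph $G$, and we seek a spanning subgraph with as few edges as possible that is connected and has no bridge. The problem is APX-hard~\cite{CL99,F98}.

Khuller and Vishkin~\cite{KV94} gave a $3/2$-approximation. The ratio was lowered to $17/12$~\cite{CSS01} and then to $4/3$~\cite{HVV19,SV14}. Garg, Grandoni, and Jabal Ameli~\cite{GGJ23} went below $4/3$, and Kobayashi and Noguchi~\cite{KN23} reached $1.3+\eps$ by combining their method with triangle-free 2-matchings. Garg, Hommelsheim, and Lindermayr~\cite{GHL24} then obtained $5/4+\eps$. Their work was merged with concurrent work of Bosch-Calvo, Grandoni, and Jabal Ameli into a $5/4$-approximation~\cite{BGGHJL25}.

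\subsection{Our Result}

We give a new proof of the main theorem of~\cite{GHL24}.

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$, the 2-ECSS problem has a deterministic polynomial-time $(\frac54+\eps)$-approximation algorithm.
\end{theorem}

To our knowledge, the simplest earlier proofs are those of~\cite{GHL24} and~\cite{BGGHJL25}. Both bring a 2-edge cover into a normal form, cover the bridges in its trees of blocks, and glue the resulting components along the block structure of a component graph. The first shortens the gluing by a long reduction that removes large 3-vertex cuts. The second avoids that reduction and has more gluing cases. Our proof needs no 2-edge cover, no trees of blocks, no block decomposition, and no reduction for general 3-vertex cuts. The contribution is the proof alone; we do not improve the ratio.

\subsection{Our Techniques}

After some preprocessing, we partition the $n$ vertices into $p$ paths and some cycles of length at least $4$, where $n+p$ is at most roughly the optimum. Every vertex and every path receives a budget of $5/4$. We then grow a 2-edge-connected \emph{core} by adding ears, which are paid for from these budgets.

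\paragraph{Tails.} An ear that passes through a path buys only the subpath it needs. At most two subpaths are left hanging from the core, and we call them \emph{tails}. The budget of the path suffices to finance both. Any tail can be shortened by an ear that takes its first four or more vertices, or all of them, and such an ear pays for itself. To start this process, we follow an edge out of one end of each path until the paths close up into a cycle.

\paragraph{Pockets.} Once the paths are gone, the only obstacles are cycles $C$ of length $4$ to $7$. The hard case arises when $C$ cuts off other parts of the graph from the core. We call these parts \emph{pockets}. The preprocessing makes them small, so we can solve them optimally. If the optimum of the pockets is well below their budget, the saving pays for attaching $C$. Otherwise the optimum is a strong lower bound, and either $C$ has a cheap ear or we find a set that the preprocessing would have contracted.

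\paragraph{Ideas taken from earlier work.} Structured graphs, contractible sets, the treatment of 2-vertex cuts, and the style of accounting come from~\cite{GGJ23}. So does the exchange in the last case of Lemma~\ref{lem:tail}. The triangle-free lower bound is from~\cite{KN23}. Growing one large component is the Pac-Man strategy of~\cite{GHL24,BGGHJL25}, and splitting at short separating cycles appears in~\cite{HLL26}. Lemma~\ref{lem:rotation} uses P\'osa rotations~\cite{P76}, in the way that small pendant blocks are handled in~\cite{GGJ23,GHL24}. Our gluing uses the successor argument of Chv\'atal and Erd\H{o}s~\cite{CE72}. For cycles without pockets, it amounts to arguments in~\cite{GHL24,BGGHJL25}.

\subsection{Additional Related Work}

\paragraph{Ratios below $5/4$.} Hommelsheim, Lindermayr, and Liu~\cite{HLL26} obtained $5/4-\eta$ for some $\eta\ge10^{-6}$. Jabal Ameli~\cite{J26} obtained $1040/833+\eps$, which improves to $59/48+\eps$ with a recent approximation scheme of Noguchi and Terao~\cite{NT26}. These works extend the framework above with considerably longer analyses. Their partial solutions may contain isolated vertices and, in~\cite{J26}, pairs of such vertices, which resemble our paths on one or two vertices. An exactly solved subinstance also serves as both a solution and a lower bound in~\cite{J26}.

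\paragraph{Triangle-Free 2-Matching.} The earlier proofs invoke Hartvigsen's exact algorithm~\cite{H24}. For us the local search of~\cite{BGJ26} suffices; it has a short analysis in~\cite{KN25}.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:structured} states the reduction to structured graphs, which is proved in Appendix~\ref{app:reduction}. Section~\ref{sec:canonical} computes the 2-matching, and Section~\ref{sec:paths} eliminates its paths. Section~\ref{sec:gluing} glues what remains and proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Graphs may have parallel edges, and loops are discarded as they arise. We write 2EC for 2-edge-connected. The input $G=(V,E)$ has $n$ vertices and is 2EC, since otherwise there is no solution. A \emph{2-ECSS} is the edge set of a spanning 2EC subgraph, and $\opt(G)$ is the minimum size of one. The graph $G/W$ arises by contracting the vertex set $W$ to one vertex. A \emph{separation} is a partition $(A,S,B)$ of $V$ with $A,B\ne\emptyset$ and no edge between $A$ and $B$.

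We use the following standard facts freely.

\begin{fact}\label{fact:basic}
Let $G$ be 2EC.
\begin{enumerate}[(a)]
\item If $F$ is a 2-ECSS of $G$, then its edges not inside $W$ form a 2-ECSS of $G/W$.
\item If $K$ is a 2EC subgraph and $F$ is a 2-ECSS of $G/V(K)$, then $E(K)\cup F$ is a 2-ECSS of $G$.
\item If $n\ge2$, then $\opt(G)\ge n$. Hence, by (a), every 2-ECSS has at least $|Z|+1$ edges with an end in $Z$ whenever $\emptyset\ne Z\subsetneq V$.
\end{enumerate}
\end{fact}

A \emph{triangle-free 2-matching} of a simple graph is a spanning subgraph whose components are paths and cycles of length at least $4$. A single vertex counts as a path. If there are $p$ paths, then there are $n-p$ edges.

\begin{theorem}[\cite{BGJ26}; see also~\cite{KN25}]\label{thm:ptas}
For every fixed $\delta>0$, a deterministic polynomial-time algorithm finds, in any simple graph, a triangle-free 2-matching with at least $1-\delta$ times the maximum possible number of edges.
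\end{theorem}

\section{Reduction to Structured Graphs}\label{sec:structured}

From now on, fix $\eps\in(0,1]$ and put $k=\lceil7/\eps\rceil$ and $N=2(k+9)/\eps$.

\begin{definition}[contractible~\cite{GGJ23}]
A set $W$ of at least two vertices is \emph{contractible} if $G[W]$ is 2EC and every 2-ECSS of $G$ has at least $\frac45\opt(G[W])$ edges inside $W$.
\end{definition}

\begin{definition}[structured]
A 2EC graph is \emph{structured} if it is simple, has at least $N$ vertices, and satisfies the following.
\begin{enumerate}[(S1)]
\item There is no cut vertex. In every separation $(A,S,B)$ with $|S|=2$, the vertices of $S$ are non-adjacent and $\min\{|A|,|B|\}=1$.
\item No set of at most $k+7$ vertices is contractible.
\item If $(A,S,B)$ is a separation and $S$ is the vertex set of a cycle of length at most $7$, then $\min\{|A|,|B|\}<k$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:reduction}
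Suppose that a deterministic polynomial-time algorithm finds, in every structured graph $G$, a 2-ECSS with at most $(\frac54+\eps)\opt(G)-7$ edges. Then 2-ECSS has a deterministic polynomial-time $(\frac54+\eps)$-approximation algorithm.
\end{lemma}

The proof is in Appendix~\ref{app:reduction}. In the next three sections, $G$ is structured and $\opt=\opt(G)$.

\section{Canonical 2-Matching}\label{sec:canonical}

We need each path of the 2-matching to have a useful edge at one of its ends.

\begin{definition}[canonical]
A triangle-free 2-matching $M$ is \emph{canonical} if each of its paths $P$ has a designated end, its \emph{head}, with a designated neighbor in $G$, its \emph{target}, such that:
\begin{itemize}
\item the target is an inner vertex of a path of $M$, and
\item if that path is $P$, then the subpath from head to target has at least $6$ vertices.
\end{itemize}
\end{definition}

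\begin{lemma}\label{lem:canonical}
In polynomial time we can compute a canonical 2-matching whose number $p$ of paths satisfies $n+p\le(1+\frac25\eps)\opt+1$.
\end{lemma}

We derive this from the following lemma, which we prove afterwards.

\begin{lemma}\label{lem:rotation}
Let $P$ be a path in $G$, and let $U$ consist of its first five vertices, or of all its vertices if it has fewer. Then $U$ can be reordered so that $P$ remains a path and its first vertex has a neighbor outside $U$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:canonical}]
An ear decomposition of an optimal solution has $\opt-n+1$ ears, the first of which is a cycle. Delete one edge of this cycle, and keep only the interior of each later ear. This partitions $V$ into at most $\opt-n+1$ paths. Hence Theorem~\ref{thm:ptas} with $\delta=\frac25\eps$ gives a triangle-free 2-matching with $p\le\opt-n+1+\delta n$. Since $n\le\opt$, the bound holds.

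Apply Lemma~\ref{lem:rotation} to every path. Take its first vertex as the head, and the neighbor given by the lemma as the target. If the result is not canonical, then the target of some path $P$ lies on a cycle, is an end of another path, or is the last vertex of $P$. In the first two cases, join $P$ and the other component into one path. In the third case, close $P$ into a cycle, which has length at least $6$. Then repeat. Each round decreases $p$ or the number of components and increases neither, so there are at most $2n$ rounds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rotation}]
Suppose not. Among the valid reorderings $v_1v_2\dots$ of $P$, choose one with an edge $v_1v_j$ for which $j$ is largest. Then $3\le j\le5$, because $G$ is simple and has minimum degree at least $2$. Let $W=\{v_1,\dots,v_j\}$. By the choice of $j$, any vertex that can be made first by reordering $v_1,\dots,v_{j-1}$ has all its neighbors in $W$. This applies to $v_1$, and to $v_{j-1}$ by the order $v_{j-1}\dots v_1v_j$.

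If $j\le4$, these two vertices are cut off by at most two others, contrary to (S1). So $j=5$. If $v_1v_4\notin E$, then every 2-ECSS has four edges inside $W$, and the 5-cycle on $W$ contradicts (S2). If $v_1v_4\in E$, then the orders $v_2v_3v_4v_1v_5$ and $v_3v_2v_1v_4v_5$ show that $v_2$ and $v_3$ also have all their neighbors in $W$. Then $v_5$ is a cut vertex, a contradiction.
\end{proof}

\section{Budgets and Path Elimination}\label{sec:paths}

Fix the canonical 2-matching $M$ from Lemma~\ref{lem:canonical}. For a subgraph $D$, we also write $D$ for its vertex set, so that $|D|$ counts vertices.

\begin{definition}[budgets and pieces]
If $X\subseteq V$ is a union of components of $M$, of which $p_X$ are paths, then its \emph{budget} is $b(X)=\frac54(|X|+p_X)$. A \emph{piece} is a subgraph of one of the following kinds:
\begin{itemize}
\item a \emph{free path}, which is a path of $M$;
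\item a \emph{small cycle}, which is a cycle of $M$ of length at most $7$;
\item a \emph{large piece}, which is a 2EC subgraph $L$ whose vertex set is a union of components of $M$, with $b(L)\ge|E(L)|+2$ and $b(L)\ge10$.
\end{itemize}
\end{definition}

A cycle of length at least $8$ in $M$ is a large piece, so the components of $M$ partition $V$ into pieces. This section proves the following.

\begin{lemma}\label{lem:paths}
In polynomial time we can partition $V$ into small cycles and large pieces.
\end{lemma}

\subsection{Links and Ears}\label{sec:ears}

We first describe the one operation used in this section and the next. Let $R$ be a 2EC subgraph with at least two vertices, called the \emph{core}. Let $X$ be a union of components of $G-R$ that is partitioned into pieces. Here we allow one more kind of piece: a \emph{tail} is a path $Q$ whose first vertex is adjacent to $R$. Its budget is $\frac54|Q|+\frac34$.

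\begin{definition}[front, pockets, and gates]
Let $D$ be a piece. The component of $G-D$ that contains $R$ is the \emph{front} of $D$, and the other components are its \emph{pockets}. A vertex of $D$ is a \emph{gate} if it has a neighbor in the front.
\end{definition}

Each pocket is a union of pieces in $X$, none of which is a tail. The gates separate the front from all other vertices, so (S1) gives:
\begin{equation}\label{eq:gates}
\text{a piece $D$ with $|D|\ge2$ has at least two gates, and at least three if $|D|\ge4$.}
\end{equation}

\paragraph{Crossings.} To \emph{cross} a piece from $x$ to $y$, where $x=y$ is allowed, we buy an edge entering the piece at $x$ and some edges inside it. In a small cycle or a large piece, we buy all its edges. In a free path or a tail, we buy the subpath from $x$ to $y$, and the subpaths left over become tails. A tail is crossed only with $y$ as its first vertex.

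The \emph{gain} of a crossing is the budget of the piece, minus the number of edges bought, minus the budgets of the new tails. A subpath on $s$ vertices costs $s$ edges, including the entering edge. A free path leaves at most two tails, and a tail leaves at most one. So the gains are as follows, and none is negative.
\[
\begin{array}{c|c|c|c}
\text{large piece}&\text{small cycle }C&\text{free path}&\text{tail}\\\hline
\ge1&\frac14|C|-1&\ge\frac14s+\frac54-2\cdot\frac34&\ge\frac14s
\end{array}
\]

\paragraph{Links.} Let $x$ be a gate of $D$. Take any edge from $x$ into the front, and continue to $R$ along a path that avoids $D$ and enters each piece at most once. If this path meets a tail, follow that tail to $R$ instead. Crossing the pieces on the way gives an \emph{outer link} from $x$ to $R$.

Similarly, if distinct $x,y\in D$ have neighbors in the same pocket, then crossing distinct pieces of that pocket gives an \emph{inner link} from $x$ to $y$. An edge $xy$ also counts as an inner link. The crossings pay for all edges of a link except the last. Thus \emph{a link costs no more than a single edge}.

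\paragraph{Ears.} An \emph{ear through $D$} consists of an edge from $R$ to a vertex $z\in D$, a middle part leading from $z$ to a gate $y$, and an outer link from $y$ that does not reuse the first edge. There are two options for the middle part. In each, the \emph{price} is the number of edges of the ear not paid for by the crossings on its links.
\begin{itemize}
\item It is all of $D$, if $D$ is a small cycle or a large piece. The price is $|E(D)|+2$.
\item It is a $z$--$y$ path on $s$ vertices of $D$, one step of which may be an inner link. The price is $s+1$.
\end{itemize}
The two links cross different pieces, since one runs in the front and the other in a pocket. If we contract $R$ and the pieces bought whole, the ear becomes a cycle. Hence $R$ together with the ear is 2EC. It becomes the new core, and every new tail is adjacent to it.

\subsection{Proof of Lemma~\ref{lem:paths}}

Let $X=V\setminus R$, and let $\Phi$ be $|E(R)|$ plus the total budget of the pieces in $X$. The following lemma takes the place of bridge covering.

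\begin{lemma}\label{lem:tail}
If some piece is a tail, then in polynomial time we can add an ear without increasing $\Phi$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:paths}]
Start with the components of $M$. As long as there is a free path, choose a core $R$ as follows.

\textbf{Case 1:} The target of some free path $P$ lies in a large piece $L$. Let $R=L$, and regard $P$ as a tail starting at its head. This lowers the budget of $P$. As $|E(L)|\le b(L)-2$, we have $\Phi\le b(V)-2$.

\textbf{Case 2:} The target of every free path lies on a free path. Then there are distinct free paths $P_1,\dots,P_m$, with $m\ge1$, such that the target of each lies on the next, cyclically. On $P_i$, take the subpath from the target of the previous path to the head of $P_i$, and let $s_i$ be its number of vertices. These subpaths and the edges from heads to targets form a cycle $R$. The rest of $P_i$ becomes a tail. After paying for this tail and for $s_i$ edges, $P_i$ has
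\[
\tfrac54(|P_i|+1)-\bigl(\tfrac54(|P_i|-s_i)+\tfrac34\bigr)-s_i=\tfrac14(s_i+2)
\]
left. Since $M$ is canonical, either $m\ge2$ and $|P_i|>s_i\ge2$ for all $i$, or $m=1$ and $|P_1|>s_1\ge6$. In both cases at least $2$ is left in total, so $\Phi\le b(V)-2$. In both cases we also have $\sum_ib(P_i)\ge10$.

Now apply Lemma~\ref{lem:tail} until no tail remains. This takes at most $n$ steps, since the core grows in each. The pieces outside the final core $R$ are unchanged, so $R$ is a union of components of $M$, and $\Phi\le b(V)-2$ gives $|E(R)|+2\le b(R)$. Also $b(R)\ge10$, because $R$ contains $L$ or all of $P_1,\dots,P_m$. Thus $R$ is a large piece, and the number of free paths has decreased.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Let $Q=u_1\dots u_q$ be a tail, with $u_1$ adjacent to $R$. Consider an ear through $Q$ whose middle part has vertex set $\{u_1,\dots,u_s\}$. Its price is $s+1$. If $s<q$, then the rest of $Q$ remains a tail, and $\frac54s$ of the budget is released. If $s=q$, then $\frac54s+\frac34$ is released. So it suffices to find such an ear with $s\ge4$ or $s=q$.

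If $q=1$, then $Q$ has no pocket, and a second edge at $u_1$ starts an outer link. So let $q\ge2$, and let $u_j$ be the last gate of $Q$. By~\eqref{eq:gates}, $j\ge2$. If $j\ge4$ or $j=q$, use the middle part $u_1\dots u_j$.

Otherwise $j=3<q$, since for $j=2<q$ the adjacent vertices $u_1,u_2$ would separate $u_3$ from $R$, contrary to (S1). By~\eqref{eq:gates}, the gates are exactly $u_1,u_2,u_3$. By (S1) again, $G-\{u_2,u_3\}$ contains a path from $u_4$ to $R$. This path can enter the front only from $u_1$, so there is an inner link from $u_1$ to some $u_i$ with $i\ge4$. Use the middle part $u_1,u_i,u_{i-1},\dots,u_2$, which ends at a gate.
\end{proof}

\section{Gluing}\label{sec:gluing}

Only small cycles and large pieces remain, so crossings no longer create tails. The next lemma absorbs all these pieces within their budgets. It allows a general core so that it can be applied to pockets by induction.

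\begin{lemma}\label{lem:gluing}
Let $R$ be a core, and let $X$ be a union of components of $G-R$ that is partitioned into small cycles and large pieces. Suppose that $|R|\ge k$ or $|X|<k$. Then in polynomial time we can extend $R$ to a 2EC subgraph on $R\cup X$ by adding at most $b(X)$ edges.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be structured. Apply Lemmas~\ref{lem:canonical} and~\ref{lem:paths}, and take any piece as the core $R$, so that $|E(R)|\le b(R)$. While $|R|<k$, pick a piece $D$ adjacent to $R$. By~\eqref{eq:gates}, there is an ear containing all of $D$, and its price is $|E(D)|+2\le b(D)+1$. Add this ear. After at most $k$ such steps, we have $|R|\ge k$ and $|E(R)|\le b(R)+k$. Lemma~\ref{lem:gluing} with $X=V\setminus R$ now yields a 2-ECSS of size at most
\[
b(V)+k=\tfrac54(n+p)+k\le\bigl(\tfrac54+\tfrac\eps2\bigr)\opt+\tfrac54+k\le\bigl(\tfrac54+\eps\bigr)\opt-7.
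\]
The last inequality holds because $\frac\eps2\opt\ge\frac\eps2N=k+9$. Lemma~\ref{lem:reduction} completes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:gluing}}

\begin{proof}
We use induction on $|X|$, and assume $X\ne\emptyset$. It suffices to add some pieces to the core at a cost of at most their total budget, since the hypotheses then hold for the new core and the rest of $X$. We call this \emph{progress}. Steps 1--3 make several attempts at progress, and Step 4 shows that they cannot all fail.

\medskip\noindent\textbf{Step 1: Choosing a cycle and its gates.}
If a large piece $L$ in $X$ is adjacent to $R$, then by~\eqref{eq:gates} there is an ear containing all of $L$. Its price is $|E(L)|+2\le b(L)$, which is progress. So assume that all pieces in $X$ adjacent to $R$ are small cycles. Let $C$ be a shortest one, and let $z\in C$ be adjacent to $R$. Orient $C$, and write $x^+$ for the successor of $x$. By~\eqref{eq:gates}, $C$ has at least three gates.

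An ear whose middle part is a path through all vertices of $C$ has price $|C|+1\le b(C)$, which is progress. We call such an ear \emph{spanning}. If a vertex adjacent to $R$ has a gate as a neighbor on $C$, then going around $C$ gives a spanning ear. So assume that this does not happen. We choose a set $T$ of gates.
\begin{itemize}
\item If $|C|\le5$, let $T=\{z,y\}$, where $y$ is the last gate before $z$ on $C$. Neither neighbor of $z$ on $C$ is a gate, so neither $z^+$ nor $y^+$ is a gate.
\item If $|C|\ge6$, suppose first that some gate $y$ is not adjacent to $R$. The last piece on an outer link from $y$ is adjacent to $R$. It is therefore a cycle of length at least $6$, with gain at least $\frac12$. The ear through all of $C$ from $z$ to $y$ has price $|C|+2\le b(C)+\frac12$, so we make progress. Hence assume that all gates are adjacent to $R$, and let $T$ be any three of them.
\end{itemize}
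In both cases, $|C|\le\frac52|T|$, all vertices of $T$ but at most one are adjacent to $R$, and $a^+$ is not a gate for any $a\in T$.

\medskip\noindent\textbf{Step 2: Separating the successors.}
Suppose that there is an inner link between $a^+$ and $d^+$ for distinct $a,d\in T$, where we may assume that $a$ is adjacent to $R$. Walk backwards along $C$ from $a$ to $d^+$, take the link to $a^+$, and walk forwards to $d$. This gives a spanning ear. So assume that there is no such link.

For $a\in T$, let $X_a$ be the union of the pockets of $C$ adjacent to $a^+$, which may be empty. Put
\[
Z_a=X_a\cup\{a^+\}\qquad\text{and}\qquad W=C\cup\bigcup_{a\in T}X_a.
\]
The sets $Z_a$ are disjoint, and no edge joins two of them. Every edge with an end in $Z_a$ lies inside $W$, because $a^+$ is not a gate. The pockets of $C$ have fewer than $k$ vertices in total: this is clear if $|X|<k$, and it follows from (S3) if $|R|\ge k$. Hence $|W|\le k+7$.

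\medskip\noindent\textbf{Step 3: Solving the pockets.}
For $a\in T$, let $c_a=\opt(G/(V\setminus X_a))$. This is the least number of edges that extend $C$ to a 2EC subgraph on $C\cup X_a$. Since $|X_a|<k$, we can find such edges by enumeration. The induction hypothesis, applied to the core $C$ and the set $X_a$, gives $c_a\le b(X_a)$.

If $c_a\le b(X_a)-1$, add these $c_a$ edges and an ear through all of $C$, whose price is $|C|+2\le b(C)+1$. The outer link avoids $X_a$, so this is progress. Hence assume that $c_a>b(X_a)-1$ for all $a\in T$. We claim that
\begin{equation}\label{eq:pocket}
c_a+\tfrac52\le\tfrac54\max\{c_a,\ |X_a|+2\}.
\end{equation}
If $X_a$ contains a large piece, then $b(X_a)\ge10$. The integer $c_a$ is then at least $10$, so $c_a+\frac52\le\frac54c_a$. Otherwise $X_a$ consists of small cycles, and $c_a\le b(X_a)=\frac54|X_a|$. This proves~\eqref{eq:pocket}.

\medskip\noindent\textbf{Step 4: A contractible set.}
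Let $F$ be any 2-ECSS of $G$, and let $f_a$ be the number of its edges with an end in $Z_a$. By Fact~\ref{fact:basic}(a), $f_a\ge c_a$, and by Fact~\ref{fact:basic}(c), $f_a\ge|Z_a|+1=|X_a|+2$. By Step 2, $F$ has at least $\sum_af_a$ edges inside $W$. On the other hand, $C$ and the solutions from Step 3 form a 2-ECSS of $G[W]$. Using $|C|\le\frac52|T|$ and~\eqref{eq:pocket}, we get
\[
\opt(G[W])\le|C|+\sum_{a\in T}c_a\le\sum_{a\in T}\bigl(c_a+\tfrac52\bigr)\le\tfrac54\sum_{a\in T}f_a.
\]
So $W$ is contractible, contrary to (S2).

\medskip
Thus one of the attempts succeeds. Each needs only graph searches and enumeration on fewer than $k+7$ vertices. The induction on pockets is used only in the analysis, so the algorithm runs in polynomial time.
\end{proof}

\section{Conclusion}

We proved the $(\frac54+\eps)$ bound by adding ears to a triangle-free 2-matching. Tails replace the bridges of a 2-edge cover, and optimal solutions on pockets replace the gluing cases. The accounting is tight for 4-cycles and for ears that take four vertices of a tail. It would be interesting to know whether the same approach, started from the 2-matchings without 4-cycles of~\cite{NT26}, gives a comparably short proof of a ratio below $5/4$.

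\begin{thebibliography}{BGG$^+$25}\small

\bibitem[BGG$^+$25]{BGGHJL25} M. Bosch-Calvo, M. Garg, F. Grandoni, F. Hommelsheim, A. Jabal Ameli, and A. Lindermayr. A $5/4$-approximation for two-edge connectivity. \emph{STOC 2025}, 653--664.

\bibitem[BGJ26]{BGJ26} M. Bosch-Calvo, F. Grandoni, and A. Jabal Ameli. A PTAS for triangle-free 2-matching. \emph{Mathematical Programming}, 2026. arXiv:2311.11869.

\bibitem[CE72]{CE72} V. Chv\'atal and P. Erd\H{o}s. A note on Hamiltonian circuits. \emph{Discrete Mathematics} 2, 1972.

\bibitem[CL99]{CL99} A. Czumaj and A. Lingas. On approximability of the minimum-cost $k$-connected spanning subgraph problem. \emph{SODA 1999}.

\bibitem[CSS01]{CSS01} J. Cheriyan, A. Seb\H{o}, and Z. Szigeti. Improving on the 1.5-approximation of a smallest 2-edge connected spanning subgraph. \emph{SIAM Journal on Discrete Mathematics} 14, 2001.

\bibitem[Fer98]{F98} C. G. Fernandes. A better approximation ratio for the minimum size $k$-edge-connected spanning subgraph problem. \emph{Journal of Algorithms} 28, 1998.

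\bibitem[GGJ23]{GGJ23} M. Garg, F. Grandoni, and A. Jabal Ameli. Improved approximation for two-edge-connectivity. \emph{SODA 2023}. arXiv:2209.10265.

\bibitem[GHL24]{GHL24} M. Garg, F. Hommelsheim, and A. Lindermayr. Two-edge connectivity via Pac-Man gluing. arXiv:2408.05282, 2024.

\bibitem[Har24]{H24} D. Hartvigsen. Finding triangle-free 2-factors in general graphs. \emph{Journal of Graph Theory} 106(3), 581--662, 2024.

\bibitem[HLL26]{HLL26} F. Hommelsheim, A. Lindermayr, and Z. Liu. A better-than-$5/4$-approximation for two-edge connectivity. \emph{SODA 2026}, 1468--1520.

\bibitem[HVV19]{HVV19} C. Hunkenschr\"oder, S. Vempala, and A. Vetta. A $4/3$-approximation algorithm for the minimum 2-edge connected subgraph problem. \emph{ACM Transactions on Algorithms} 15, 2019.

\bibitem[Jab26]{J26} A. Jabal Ameli. Improved approximations for two-edge-connected and two-vertex-connected spanning subgraphs. arXiv:2612.46466, 2026.

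\bibitem[KN23]{KN23} Y. Kobayashi and T. Noguchi. An approximation algorithm for two-edge-connected subgraph problem via triangle-free two-edge-cover. \emph{ISAAC 2023}.

\bibitem[KN25]{KN25} Y. Kobayashi and T. Noguchi. Validating a PTAS for triangle-free 2-matching via a simple decomposition theorem. \emph{SOSA 2025}, 281--289.

\bibitem[KV94]{KV94} S. Khuller and U. Vishkin. Biconnectivity approximations and graph carvings. \emph{Journal of the ACM} 41, 1994.

\bibitem[NT26]{NT26} T. Noguchi and T. Terao. A simple PTAS for square-free 2-matching. arXiv:2612.02081, 2026.

\bibitem[P\'os76]{P76} L. P\'osa. Hamiltonian circuits in random graphs. \emph{Discrete Mathematics} 14, 1976.

\bibitem[SV14]{SV14} A. Seb\H{o} and J. Vygen. Shorter tours by nicer ears. \emph{Combinatorica} 34, 597--629, 2014.

\end{thebibliography}

\appendix

\section{Reduction to Structured Graphs}\label{app:reduction}

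We prove Lemma~\ref{lem:reduction} by a condensed form of the reduction in~\cite{GGJ23}, extended to separating cycles.

\subsection{Solutions Across Two Vertices}

Suppose that $G$ is the union of edge-disjoint connected graphs $G_1$ and $G_2$ that share exactly two vertices $u,v$. Call $F_i\subseteq E(G_i)$ \emph{admissible} if it gives a 2-ECSS of $G_i/\{u,v\}$. Let $\lambda(F_i)$ be the maximum number of edge-disjoint $u$--$v$ paths in $F_i$. We need two observations.
\begin{enumerate}[(O1)]
\item $F_1\cup F_2$ is a 2-ECSS of $G$ if and only if both sets are admissible and $\lambda(F_1)+\lambda(F_2)\ge2$. Indeed, admissibility covers the edge cuts that do not separate $u$ from $v$, and by Menger's theorem the inequality covers the others.
\item If $F_i$ is admissible and $\lambda(F_i)=0$, then one more edge of $G_i$ raises $\lambda$ to $1$. Indeed, $F_i$ has exactly two components, and $G_i$ is connected.
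\end{enumerate}
If $G$ has no cut vertex, then every component of $G-\{u,v\}$ is adjacent to both $u$ and $v$. So a separation $(A,\{u,v\},B)$ gives such a decomposition, with $G_1=G[A\cup\{u,v\}]$ and with $G_2$ formed by the other edges. The same holds for $A=\emptyset$ if $u$ and $v$ are adjacent.

\subsection{Proof of Lemma~\ref{lem:reduction}}

\begin{proof}
Let $g(x)=\frac54x+\max\{0,\eps x-7\}$. This function is increasing, and for $x,y\ge0$,
\begin{equation}\label{eq:g}
g(x)+\tfrac54y\le g(x)+g(y)\le g(x+y),\qquad g(x)+g(y)+7=g(x+y)\ \text{ if }x,y\ge k.
\end{equation}
We give a recursive algorithm and show, by induction on the number of edges, that it returns at most $g(\opt(G))\le(\frac54+\eps)\opt(G)$ edges. It uses the first applicable rule below.

\medskip\noindent\textbf{Rule 1: Small graphs.} If $n<N$, solve the instance by enumeration.

\medskip\noindent\textbf{Rule 2: Cut vertices.} For a separation $(A,S,B)$, let $G_A=G/(S\cup B)$ and $G_B=G/(S\cup A)$. Their edge sets are disjoint, so $\opt(G_A)+\opt(G_B)\le\opt(G)$. If there is a separation with $|S|=1$, solve $G_A$ and $G_B$ recursively and return the union of the solutions. The bound follows from~\eqref{eq:g}.

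\medskip\noindent\textbf{Rule 3: Large cuts.} Suppose that a separation has $|A|,|B|\ge k$, and that $S$ is a pair or the vertex set of a cycle of length at most $7$. Solve $G_A$ and $G_B$ recursively, and take the union. If $S$ is a pair, then by (O1) and (O2) at most two more edges give a 2-ECSS of $G$. Otherwise, add the cycle. Since $\opt(G_A),\opt(G_B)\ge k$, the equality in~\eqref{eq:g} pays for the extra edges.

\medskip\noindent\textbf{Rule 4: Contractible sets.} If a set $W$ of at most $k+7$ vertices is contractible, return an optimal solution of $G[W]$ together with a recursive solution of $G/W$. We have $\opt(G)\ge\frac45\opt(G[W])+\opt(G/W)$, so the bound follows from~\eqref{eq:g}.

\medskip\noindent\textbf{Rule 5: Small 2-vertex cuts.} Suppose that $(A,\{u,v\},B)$ is a separation with $|A|<k$, where we now allow $A=\emptyset$. Suppose also that $G_1=G[A\cup\{u,v\}]$ has at least two edges and is not a $u$--$v$ path of length two. For $j\in\{0,1,2\}$, let $m_j$ be the least size of an admissible $F_1$ with $\lambda(F_1)\ge j$, or $\infty$ if there is none. By (O2), $m_0\le m_1\le m_0+1$.

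We claim that $m_2>m_1$. If $A=\emptyset$, then $m_1=1<m_2$. So let $A\ne\emptyset$, and suppose that $m_2=m_1$. By (O1), every 2-ECSS of $G$ has at least $m_0$ edges in $G_1$. As Rule 4 does not apply,
\[
m_0+1\ge m_1=m_2=\opt(G_1)>\tfrac54m_0.
\]
Hence $m_0\le3$ and $m_1>m_0$. Since $m_0\le3$, the set $A$ is a single vertex or two adjacent vertices. As $G$ has no cut vertex, $G_1$ then has a Hamiltonian $u$--$v$ path. This gives $m_1\le|A|+1\le m_0$, a contradiction.

It follows that some optimal solution $F_1\cup F_2$ of $G$ has $\lambda(F_2)\ge1$. Indeed, if $\lambda(F_2)=0$, then $|F_1|\ge m_2$. We may then replace $F_1$ by a set attaining $m_1$ and add one edge to $F_2$ by (O2).

Obtain $G'$ by replacing $G_1$ with a smaller graph:
\begin{itemize}
\item if $m_1=m_0+1$, use a single edge $uv$, and put $\Delta=m_0$;
\item if $m_1=m_0$, which implies $A\ne\emptyset$, use a $u$--$v$ path of length two, and put $\Delta=m_0-2$.
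\end{itemize}
In both cases $\Delta\ge0$, and the three values of the replacement are $m_0-\Delta$, $m_1-\Delta$, and $\infty$. By (O1), the optimal solution above shows that $G'$ is 2EC and $\opt(G')\le\opt(G)-\Delta$. Also by (O1), any 2-ECSS of $G'$ becomes a 2-ECSS of $G$ with at most $\Delta$ more edges, if we substitute a set attaining $m_0$ or $m_1$. Solve $G'$ recursively and make this substitution. The bound follows from~\eqref{eq:g}.

\medskip\noindent\textbf{No rule applies.} Then $G$ is simple, by Rule 5 with $A=\emptyset$. Rules 2, 3, and 5 give (S1), Rule 4 gives (S2), and Rule 3 gives (S3). So $G$ is structured, and the assumed algorithm returns at most $(\frac54+\eps)\opt(G)-7\le g(\opt(G))$ edges.

\medskip
For fixed $\eps$, every rule can be tested and applied in polynomial time by enumerating sets of boundedly many vertices and edges. In particular, to test whether $W$ is contractible, we find a smallest set of edges inside $W$ that forms a 2-ECSS together with all edges not inside $W$. Every recursive call has fewer edges than $G$, and the two calls in Rule 2 or Rule 3 have disjoint, non-empty edge sets. Hence the number of calls is polynomial.
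\end{proof}

\end{document}
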